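\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem*{conv}{Conventions}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title{Elliptic K3 surfaces of zero entropy and short dual vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mezzedimi proved that exactly $32$ N\'eron--Severi lattices occur for complex K3 surfaces with infinite automorphism group, zero entropy and an elliptic fibration without reducible fibers. We give a short proof of this theorem that needs no computer and no tables of genera or of reflective lattices. The main point is that small values of the discriminant form lift to short dual vectors, and that such vectors cannot exist in Picard rank $\ge 7$.
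\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective K3 surface. The entropy of an automorphism of $X$ is the logarithm of its spectral radius on $\NS(X)$, and $X$ has \emph{zero entropy} if this number vanishes for every automorphism. When $\Aut(X)$ is infinite, the condition has a geometric meaning.

\begin{teo}[\cite{Og07}, Theorem 1.4]\label{teo:oguiso}
If $\Aut(X)$ is infinite, then $X$ has zero entropy exactly when $\Aut(X)$ fixes the fiber class of some genus $1$ fibration.
\end{teo}

Nikulin found these surfaces in Picard rank $3$ \cite{Ni99} and asked for all of them \cite{Ni14}. Mezzedimi \cite{Me21} answered the question for surfaces with an elliptic fibration (with a section) whose fibers are all irreducible. His proof starts from Watson's list of one-class genera, and uses a computer to sieve the list, to check the remaining lattices and to exclude large Picard ranks. Yu \cite{Yu24} and Brandhorst--Mezzedimi \cite{BM22} later removed the assumption on the fibration, again with the help of a computer. The former uses the Nikulin--Vinberg list of $2$-reflective lattices, and the latter compute symmetry groups by Borcherds' method.

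Our purpose is to prove Mezzedimi's theorem by hand. To state it, let $R$ be a root lattice with simple roots $\alpha_i$, and put
$$K_p(R)=\Big\{\sum x_i\alpha_i\in R : \sum x_i\equiv 0 \pmod p\Big\}.$$
We write $[k]$ and $[a,b,c]$ for the lattices on which $q(v)=\frac12(v,v)$ is $kx^2$ and $ax^2+bxy+cy^2$.

\begin{teo}[\cite{Me21}, Theorem 0.2]\label{teo:main}
Let $X$ be a complex projective K3 surface with infinite automorphism group and with an elliptic fibration whose fibers are all irreducible. Then $X$ has zero entropy if and only if $\NS(X)\cong U\oplus L(-1)$, where $L$ is one of the following $32$ lattices:
\begin{enumerate}
\item[(I)] $[2]$, $[3]$, $[5]$, $[7]$, $[13]$, $[2,2,2]$, $[2,1,2]$, $[2,2,3]$, $[2,0,3]$, $[3,1,3]$, $[2,0,5]$, and the lattices with Gram matrices
$$T_{36}=\begin{pmatrix}4&2&2\\2&4&1\\2&1&4\end{pmatrix},\qquad
T_{50}=\begin{pmatrix}4&-1&-1\\-1&4&-1\\-1&-1&4\end{pmatrix},\qquad
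T_{56}=\begin{pmatrix}4&2&2\\2&4&2\\2&2&6\end{pmatrix};$$
\item[(II)] $K_2(A_1^j)$ for $1\le j\le 4$, and $E_8(2)$;
\item[(III)] $K_3(A_2^i\oplus A_1^j)$ for $1\le i+j\le 3$;
\item[(IV)] $K_5(A_j)$ for $1\le j\le 4$.
\end{enumerate}
\end{teo}

Remark \ref{oss:compare} matches this list with the matrices in \cite{Me21}. We also recover the fact that family (I) gives exactly the surfaces with a single genus $1$ fibration (Corollary \ref{cor:unique}).

The proof has three steps. Suppose that $X$ has zero entropy, and write $\NS(X)=U\oplus L(-1)$ with $L$ of rank $n$ and without roots. The first step consists of two observations, which we have not seen elsewhere. If $s\in L^\vee$ and $0<q(s)<\frac14$, then $q$ takes no nonzero square value on $L\cap s^\perp$. If $n\ge4$, then every value of the discriminant form in $(0,\frac14)$ comes from such an $s$. A definite form in four variables always takes a square value, so for $n\ge5$ the discriminant form misses the whole interval $(0,\frac14)$. This replaces the enumeration of genera.

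The second step determines $L$ by induction on $n$. The lattices $K_p(R)$ arise from isotropic elements of the discriminant group, and the remaining ones have rank at most $3$. The third step is the converse, which amounts to covering $L\otimes\Q$ by certain balls. The covering property passes to suitable hyperplanes, so only seven lattices need attention. Four of them have covering radius $\sqrt2$, and the other three are settled by a triangulation.

Apart from the Torelli theorem, Theorem \ref{teo:oguiso} and textbook lattice theory, we use Meyer's theorem, Blichfeldt's bound for the Hermite constant, and the covering radii of $D_4$, $E_8$, $A_4^\vee$ and $E_6^\vee$. Several ideas are borrowed. The balls appear in \cite{Me21} and go back to Conway \cite{Co83}. The passage to hyperplanes with $q(s)\le\frac14$ is the sublattice test of \cite[Theorem 3.6]{Me21}, as refined in \cite{Yu24} and \cite{BM25}. The divisibility condition in Picard rank $3$ is from \cite[Section 4]{Me21}. We prove all of these in the form we need.

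Section 1 fixes the notation, and Section 2 turns zero entropy into a covering property. Section 3 contains the first step, Sections 4, 5 and 6 the second, and Section 7 the third.

\begin{conv}
Lattices are even unless otherwise stated, and definite lattices are positive definite. A \emph{root} is a vector with $q=1$. The letter $L$ always denotes a definite lattice of rank $n\ge1$ without roots. Results of \cite{Me21} are numbered as in the arXiv version.
\end{conv}

\section{Setup}

\subsection{Definite lattices}

Meyer's theorem says that an indefinite rational quadratic form in at least five variables is isotropic \cite[Chapter IV, \S3]{Se73}. Applied to $q(v)-t^2$, it shows that $q$ takes a nonzero square value on every definite lattice of rank $\ge4$.

For $0\ne s\in L^\vee$ we put $L_s=L\cap s^\perp$. If $s$ is $m$ times a primitive vector of $L^\vee$, then
\begin{equation}\label{eq:det}
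\det L_s=\frac{2q(s)}{m^2}\det L.
\end{equation}
Every primitive sublattice of corank $1$ is of the form $L_s$ with $s$ primitive.

\begin{lemma}\label{lemma:det}
If $3\le n\le 18$, then $\det L>16$.
\end{lemma}
\begin{proof}
By Blichfeldt \cite{Bl14}, some nonzero $v\in L$ has $(v,v)\le\frac2\pi\,\Gamma(2+\frac n2)^{2/n}(\det L)^{1/n}$. Since $(v,v)\ge4$, we get $\sqrt{\det L}\ge(2\pi)^{n/2}/\Gamma(2+\frac n2)$. The right side is log-concave in $n$, and it equals $4.7\ldots$ for $n=3$ and $4.2\ldots$ for $n=18$.
\end{proof}

\subsection{Discriminant forms}

The group $\Ac_L=L^\vee/L$ has order $\det L$ and carries the form $q\colon\Ac_L\to\Q/\Z$. It is the orthogonal sum of its $p$-primary parts $\Ac_p$. We call an element \emph{isotropic} if it is nonzero and $q$ vanishes on it.

\begin{lemma}\label{lemma:disc}
Let $p$ be an odd prime, and $\nu_p$ its least positive quadratic nonresidue.
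\begin{enumerate}
\item If $\Ac_p$ has exponent $p^k>1$, then $q$ takes on it the values $u/p^k$ for all quadratic residues $u$ modulo $p$, or for all nonresidues $u$.
\item Let $\Ac_p$ have exponent $p$. If $|\Ac_p|\ge p^2$, then $q$ takes on it all values $u/p$. If $|\Ac_p|\ge p^3$, it has an isotropic element.
\item We have $\nu_3=\nu_5=2$, $\nu_7=3$, and $\nu_p<p/4$ for $p\ge11$.
\item If $\Ac_2$ has no isotropic element, then $|\Ac_2|\le8$. If in addition $|\Ac_2|\ge4$, then $q$ takes on it the value $\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), split $\Ac_p$ into orthogonal cyclic groups and take the multiples of a generator of order $p^k$. Part (2) is the standard theory of quadratic forms over $\mathbb F_p$.

For (3), write $\nu=\nu_p$. Since $0<\nu\lceil p/\nu\rceil-p<\nu$, the number $\lceil p/\nu\rceil$ is a nonresidue, and so $\nu(\nu-1)<p$. If $p\le4\nu$, this gives $\nu\le4$, hence $\nu\le3$ and $p\le11$. Finally $\nu_{11}=2$.

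For (4), an element $a$ of order $8$ would have $q(4a)=8(a,a)=0$, so $4\Ac_2=0$. Let $B$ be the kernel of the homomorphism $a\mapsto(a,a)\in\frac12\Z/\Z$ on the $2$-torsion subgroup. Then $q=\frac12$ on $B\setminus\{0\}$, so any two distinct nonzero elements of $B$ have product $\frac12$. By bilinearity $|B|\le4$. The subgroup $2\Ac_2$ lies in $B$ and is orthogonal to $B$, so it is trivial unless $|B|=2$. Therefore $|\Ac_2|\le 2\,|B|\,|2\Ac_2|\le8$, and $|\Ac_2|\le2$ if $B=0$.
\end{proof}

\subsection{Roots and balls}

Let $S=L\oplus U$. We write its vectors as $(z;y,x)$, with $z\in L$ and $q(z;y,x)=q(z)-xy$, and we put $F=(0;0,1)$. Since $L$ has no roots, no root of $S$ is orthogonal to $F$. We call a root \emph{positive} if $y>0$. Positive roots correspond to the \emph{root pairs}
$$(y,z)\in\Z_{>0}\times L,\qquad y\mid q(z)-1.$$
The rational isotropic lines other than $\Q F$ are spanned by the vectors $F_c=(c;1,q(c))$ with $c\in L_\Q$. For positive roots $r,r'$ with root pairs $(y,z),(y',z')$, substituting $x=(q(z)-1)/y$ gives
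\begin{equation}\label{eq:prod}
(F_c,r)=\frac{1-q(yc-z)}{y},\qquad (r,r')=\frac{y^2+y'^2-q(y'z-yz')}{yy'}.
\end{equation}
The \emph{ball} of $r$ is the set $\{c: q(yc-z)\le1\}$, with center $z/y$. The family of all balls is invariant under $-1$ and under translations by $L$.

Let $\Cc$ be the component of $\{q<0\}\subseteq S_\R$ whose closure contains $F$. The mirrors of the roots cut $\Cc$ into chambers. The group $W$ generated by the reflections in the roots permutes the chambers simply transitively, and every rational vector of $\overline{\Cc}$ lies in the closure of a chamber \cite[Section 8.2]{Hu16}. The only closed chamber containing $F$ is
$$\Dc=\{u\in\overline{\Cc}:(u,r)\le0\text{ for all positive roots }r\}.$$
We denote by $G$ the group of isometries of $S$ preserving $\Dc$.

\section{Entropy and coverings}

In this section we restate the problem in terms of balls. The arguments are standard; compare \cite[Section 3]{BM22}, from which paper we also take the following name.

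\begin{defn}
The lattice $L$ is \emph{of Leech type} if $G$ fixes $F$.
\end{defn}

Let $0\ne E\in S\cap\Dc$ be isotropic, and let $v\in S\setminus\Q E$ be orthogonal to $E$ and to all roots in $E^\perp$. The Eichler transvection
$$\psi_{E,v}(u)=u+(u,E)v-(u,v)E-q(v)(u,E)E$$
is an isometry of $S$ fixing $E$. It fixes the roots orthogonal to $E$ and permutes those with $(r,E)<0$, so it lies in $G$. Its powers $\psi_{E,v}^k=\psi_{E,kv}$, $k\neq0$, move every isotropic vector not proportional to $E$.

\begin{prop}\label{prop:entropy}
A K3 surface $X$ with $\NS(X)\cong U\oplus L(-1)$ has zero entropy if and only if $L$ is of Leech type.
\end{prop}
\begin{proof}
Identify $\NS(X)(-1)$ with $S$ so that the nef cone is $\Dc$. By the Torelli theorem, the image of $\Aut(X)$ has finite index in $G$ \cite[Section 15.2]{Hu16}. Fix $0\ne v\in L$. Then some power $\psi\neq1$ of $\psi_{F,v}$ lies in this image together with all its $G$-conjugates, and in particular $\Aut(X)$ is infinite. If $G$ fixes $F$, then $X$ has zero entropy by Theorem \ref{teo:oguiso}. Conversely, if $X$ has zero entropy, then $\Aut(X)$ fixes a primitive isotropic $E\in\Dc$. For every $g\in G$ the isometry $\psi$ fixes $gE$, so $gE=F$. Thus $E=F$ and $G$ fixes $F$.
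\end{proof}

\begin{prop}\label{prop:cover}
The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is of Leech type.
\item[(b)] If a rational isotropic line $\Q E$ is not $W$-equivalent to $\Q F$, then the roots of $S$ orthogonal to $E$ span $E^\perp/\Q E$.
\item[(c)] For each $c\in L_\Q$, either some root pair has $q(yc-z)<1$, or the vectors $yc-z$, taken over the root pairs with $q(yc-z)=1$, span $L_\Q$.
\item[(d)] The balls cover $L_\Q$.
\end{enumerate}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). We may assume $E\in S\cap\Dc$. If the roots do not span the definite space $E^\perp/\Q E$, there is a vector $v$ as above, and $\psi_{E,v}\in G$ moves $F$.

(b)$\Rightarrow$(c). If the first alternative fails, then $F_c\in\Dc$ by \eqref{eq:prod}. As $F$ lies in only one closed chamber, $\Q F_c$ is not $W$-equivalent to $\Q F$. Now apply (b), and identify $F_c^\perp/\Q F_c$ with $L_\Q$ by $(z;y,x)\mapsto yc-z$.

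(c)$\Rightarrow$(d) is clear.

(d)$\Rightarrow$(a). For $g\in G$, the vector $gF$ has negative product with every positive root. By \eqref{eq:prod} and (d) no $F_c$ has this property, so $gF=F$.
\end{proof}

\section{Lattices of Leech type}

This section contains the tools for the classification. Throughout it, $L$ is of Leech type.

\subsection{Short dual vectors}

\begin{defn}
A lattice of Leech type is \emph{strict} if $q$ takes no nonzero square value on it. A \emph{small value} of $L$ is a number $\tau\in(0,\frac14)$ whose class modulo $\Z$ is a value of $q$ on $\Ac_L$.
\end{defn}

By Meyer's theorem, strict lattices have rank at most $3$. The lattices $K_p(R)$ are never strict, as they contain $p$ times a root.

\begin{lemma}\label{lemma:key}
Let $s\in S^\vee$ with $0<q(s)<\frac14$. Then every rational isotropic line $\Q E$ orthogonal to $s$ is $W$-equivalent to $\Q F$.
\end{lemma}
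\begin{proof}
The space $E^\perp$ is positive semidefinite. For a root $r$ in it, the integer $(r,s)$ satisfies $(r,s)^2\le4q(s)<1$, so it vanishes. Hence the roots do not span $E^\perp/\Q E$, and Proposition \ref{prop:cover}(b) applies.
\end{proof}

\begin{teo}\label{teo:slice}
Let $n\ge2$ and $0\ne s\in L^\vee$.
\begin{enumerate}
\item If $q(s)\le\frac14$, then $L_s$ is of Leech type.
\item If $q(s)<\frac14$, then $L_s$ is strict. In particular, every primitive sublattice $L'$ of corank $1$ with $2\det L'<\det L$ is strict.
\item If $q(s)=\frac13$ and $3s\in L$, then $L_s$ is of Leech type.
\end{enumerate}
\end{teo}
\begin{proof}
Let $c\in(L_s)_\Q$.

(1) By Proposition \ref{prop:cover}(c) there is a root pair with $q(yc-z)<1$, or one with $q(yc-z)=1$ and $yc-z$ not proportional to $s$. In both cases Cauchy--Schwarz gives $|(z,s)|=|(yc-z,s)|<1$. So $z\in L_s$, and $c$ lies in a ball of $L_s$.

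(2) If $q(c)=1$, then $F_c$ is orthogonal to $s$ and to the root $(0;1,-1)$. This contradicts Lemma \ref{lemma:key}, because $F$ is orthogonal to no root. The last claim follows from \eqref{eq:det}.

(3) Let $r$ be a positive root whose ball contains $c$. Then $|(r,s)|=|(yc-z,s)|\le2/\sqrt3<2$. If $(r,s)=0$, this is a ball of $L_s$. Otherwise we may assume $(r,s)=1$. Then $r'=2r-3s$ is a positive root orthogonal to $s$, and $(F_c,r')=2(F_c,r)\ge0$. So $c$ lies in a ball of $L_s$ in this case too.
\end{proof}

\begin{teo}\label{teo:lift}
\leavevmode
\begin{enumerate}
\item If $n\ge4$ and $\tau$ is a small value of $L$, then $q(s)=\tau$ for some $s\in L^\vee$.
\item If $\Ac_L$ has an element of order $3$ with $q=\frac13$, then some $s\in L^\vee$ has $q(s)=\frac13$ and $3s\in L$.
\end{enumerate}
\end{teo}
\begin{proof}
Put $\tau=\frac13$ in case (2). Let $a\in L^\vee$ represent the given class, so that $q(a)-\tau\in\Z$. The vector $t=(a;1,q(a)-\tau)$ lies in $S^\vee$ and has $q(t)=\tau$. In case (2) we also have $3t\in S$. It is enough to move $t$ into $F^\perp$ by an element of $W$, since it then has the form $(s;0,x)$.

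(1) The space $t^\perp$ is indefinite of dimension $n+1\ge5$, so it contains a rational isotropic line. By Lemma \ref{lemma:key}, $W$ moves this line to $\Q F$.

(2) The reflection $u\mapsto u-3(u,t)t$ preserves $S$. Its mirror $t^\perp$ is not the mirror of a root, because $\frac13$ is not a square, so it passes through the interior of a chamber. After moving $t$ by $W$, this chamber is $\Dc$. The reflection then lies in $G$ and fixes $F$, which means that $(t,F)=0$.
\end{proof}

\begin{cor}\label{cor:nosmall}
If $n\ge5$, then $L$ has no small values.
\end{cor}
\begin{proof}
Otherwise Theorems \ref{teo:lift}(1) and \ref{teo:slice}(2) give a strict lattice of rank $n-1\ge4$.
\end{proof}

\subsection{Torsion points}

We now apply the covering property to particular points of $L_\Q$. Part (2) of the next lemma is an elementary case of the overlattice test of \cite{Yu24}.

\begin{lemma}\label{lemma:test}
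\leavevmode
\begin{enumerate}
\item Let $\ell\in\{2,3\}$ and $v\in L$ with $q(v)\not\equiv1\pmod\ell$. Then $v+\ell L$ contains a vector with $q\le\ell^2$.
\item If $b\in L^\vee$ represents an isotropic element of $\Ac_L$, then the roots of the even lattice $L+\Z b$ span $L_\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The point $v/\ell$ lies in a ball, so some root pair has $q(yv-\ell z)\le\ell^2$. If $y=\ell j$, then $z=jv$ because $L$ has no roots. Then $\ell j\mid j^2q(v)-1$, which forces $j=1$ and $q(v)\equiv1\pmod \ell$. Hence $y\equiv\pm1\pmod\ell$, and $\pm(yv-\ell z)$ is the required vector.

(2) For any root pair, $q(yb-z)$ is an integer congruent to $1$ modulo $y$. If it were $0$, we would have $y=1$ and $b=z\in L$. So the second alternative of Proposition \ref{prop:cover}(c) holds for $c=b$.
\end{proof}

\begin{prop}\label{prop:two}
If $n\le18$ and $\Ac_2$ has an isotropic element, then $L$ belongs to family \textup{(II)}.
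\end{prop}
\begin{proof}
Take $b$ isotropic of order $2$, and let $M=L+\Z b$. All roots of $M$ lie in $b+L$, so the difference of two roots is never a root. By Lemma \ref{lemma:test}(2), the roots of $M$ are therefore $\pm w_1,\dots,\pm w_n$ with the $w_i$ orthogonal. Moreover $L\cap\bigoplus\Z w_i=K_2(A_1^n)$, on which $q$ is even.

In the basis $w_i$, the vectors of $M$ have coordinates in $\frac12\Z$. Their sets of nonintegral coordinates form a binary code, as in Constructions A and B of \cite[Chapter 5]{CS99}. Since $M$ is even and has no further roots, the nonzero weights are multiples of $4$ and at least $8$. If $n\le4$, the code is zero and $L=K_2(A_1^n)$.

Let $n\ge5$. For a set $I$ of five indices, put $c=\frac12\sum_{i\in I}w_i$ and choose a root pair with $q(yc-z)\le1$. If $y$ were even, then $yc-z\in M$ would be $0$ or $\pm w_i$. This gives $z\in K_2(A_1^n)$, contradicting $y\mid q(z)-1$. So $y$ is odd, and $I$ differs from the codeword of $z$ in at most four places. This codeword must have weight $8$ and contain $I$, and by the minimum weight it is the only such codeword.

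Thus every set of five indices lies in exactly one word of weight $8$. The numbers of such words through four and through three given indices are $(n-4)/4$ and $(n-3)(n-4)/20$. For $5\le n\le18$, both are integers only if $n=8$. Then $L$ is generated by $K_2(A_1^8)=D_8(2)$ and a vector $\frac12\sum\pm w_i$, so $L\cong E_8(2)$.
\end{proof}

For isotropic elements of order $3$ we only need a remark on root lattices.

\begin{lemma}\label{lemma:three}
Let $R$ be a root lattice and $\chi\colon R\to\Z/3\Z$ a homomorphism vanishing on no root. Then $R\cong A_2^i\oplus A_1^j$ and $\ker\chi\cong K_3(R)$.
\end{lemma}
\begin{proof}
For a chain $\alpha,\beta,\gamma$ of simple roots, $\chi$ would take four distinct values on $0$, $\alpha$, $\alpha+\beta$, $\alpha+\beta+\gamma$. So every summand is $A_1$ or $A_2$. The two simple roots of a summand $A_2$ have the same image, since their sum is a root. After changing signs on some summands, $\chi=1$ on all simple roots.
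\end{proof}

\section{K3 surfaces of Picard rank $3$ and $4$}

In this section and the next two, we show that a lattice $L$ of Leech type and rank $n=\rho(X)-2\le18$ appears in Theorem \ref{teo:main}.

\begin{prop}\label{prop:one}
If $n=1$, then $L=[k]$ with $k\in\Sigma=\{2,3,5,7,13\}$, or $L=[p^2]=K_p(A_1)$ with $p\in\{2,3,5\}$.
\end{prop}
\begin{proof}
Let $L=\Z v$ and $q(v)=k$, and let $m\ge1$ satisfy $m^2<k$. If the ball of $(y,jv)$ contains $v/m$, then $k(y-mj)^2\le m^2$, so $y=mj$. From $mj\mid kj^2-1$ we get $j=1$ and $m\mid k-1$.

Now take the largest such $m$. Then $m^2\le k-1\le m(m+2)$, and $k-1$ is divisible by $1,\dots,m$. For $m\ge5$ this is impossible, because the least common multiple of $m,m-1,m-2$ is $60$ if $m=5$, and is at least $\frac12m(m-1)(m-2)>m(m+2)$ if $m\ge6$. The cases $m\le4$ give $k-1\in\{1,2,3,4,6,8,12,24\}$.
\end{proof}

\begin{prop}\label{prop:binary}
If $n=2$, then $L$ is one of the six binary lattices in family \textup{(I)}, of determinants $12,15,20,24,35,40$, or one of
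$$[2,0,2]=K_2(A_1^2),\quad[3,3,3]=K_3(A_2),\quad[2,2,5]=K_3(A_1^2),\quad[3,3,7]=K_5(A_2),$$
of determinants $16,27,36,75$.
\end{prop}
\begin{proof}
Write $L=[a,b,c]$ with $0\le b\le a\le c$ and $a\ge2$. By Theorem \ref{teo:slice}(2) and Proposition \ref{prop:one}, every primitive $v$ with $4q(v)<\det L=4ac-b^2$ has $q(v)\in\Sigma$. Since $b^2<4c(a-1)$, this gives $a,c\in\Sigma$. For $v=(1,\pm1)$ it reads
$$(b\pm2)^2<4(a-1)(c-1)\ \Longrightarrow\ a+c\pm b\in\Sigma.$$
If $(a,c)=(2,2)$, all three values of $b$ are in the list. If $(a,c)$ is $(2,3)$ or $(2,5)$, the lower sign gives $b\in\{0,2\}$. If $(a,c)=(3,3)$, it gives $b\in\{1,3\}$.

In all other cases $c\ge5$, $a+c\ge8$ and $(a+2)^2<4(a-1)(c-1)$, so both signs apply. Hence $a+c+b=13$ and $a+c-b\in\{5,7,13\}$, which leaves $[3,3,7]$ and $[5,3,5]$. The latter has determinant $91$ and $q(2,-1)=19\notin\Sigma$.
\end{proof}

\section{K3 surfaces of Picard rank $5$ and $6$}

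We first complete the list of strict lattices. The other lattices of rank $3$ and $4$ will be found inside root lattices.

\begin{prop}\label{prop:strict}
A strict lattice $L$ of rank $3$ is isometric to $T_{36}$, $T_{50}$ or $T_{56}$.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:test}(1) and strictness, every nonzero class of $L/2L$ on which $q$ is even contains a vector with $q=2$. The bilinear form on $L/2L$ is alternating, so its radical is nonzero, and $q$ modulo $2$ is additive on this radical.

Suppose first that $q$ is odd on every nonzero class of the radical. Then the radical is a line, and each of the three nonzero classes of the quotient has a lift with $q$ even. This gives $v_1,v_2,v_3\in L$ with $q(v_i)=2$ and odd mutual products. The products are $\pm1$ because $L$ has no roots, and after changing signs they are all equal. If they are $1$, then $q(v_1+v_2+v_3)=9$, against strictness. So the $v_i$ span $T_{50}$, and $L=T_{50}$ by Lemma \ref{lemma:det}.

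Otherwise there is $v\in L$ with $q(v)=2$ and $(v,L)\subseteq2\Z$. The projection $N$ of $L$ to $v^\perp$ is an integral, possibly odd, binary lattice, and $L$ is the even sublattice of $N\oplus\Z\frac v2$. In particular $\det L=4\det N$. Let $m=(u,u)$ with $0\ne u\in N$. For every $j\equiv m\pmod2$, the number $(m+j^2)/2$ is a value of $q$ on $L$, so
\begin{equation}\label{eq:forbid}
m\notin\{1,2,4,7,8,9,14,18,50\}.
\end{equation}
If $u$ is primitive, the preimage of $\Z u$ in $L$ is primitive of determinant $4m$. By Theorem \ref{teo:slice}(2) and Proposition \ref{prop:binary}, such a vector satisfies
\begin{equation}\label{eq:allow}
2m<\det N\ \Longrightarrow\ m\in\{3,5,6,10\}.
\end{equation}

Let $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ be a Gram matrix of $N$ with $0\le2b\le a\le c$. Then $a\ge3$ and $2c<ac-b^2$, so $a,c\in\{3,5,6,10\}$. The norm $m_\pm=a+c\pm2b$ satisfies the hypothesis of \eqref{eq:allow} exactly when $(b\pm2)^2<(a-2)(c-2)$. This excludes $c=10$: use $m_-$ if $a=3$, and $m_+$ if $a\ge5$. For $c\le6$, the pairs $(m_-,m_+)$ are as follows.
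$$\begin{array}{c|cccccc}
(a,c)&(3,3)&(3,5)&(3,6)&(5,5)&(5,6)&(6,6)\\\hline
b=0&6,6&8,8&9,9&10,10&11,11&12,12\\
b=1&4,8&6,10&7,11&8,12&9,13&10,14\\
b=2&&&&6,14&7,15&8,16\\
b=3&&&&&&6,18
\end{array}$$
By \eqref{eq:forbid}, the triple $(a,b,c)$ is $(3,0,3)$, $(3,1,5)$, $(5,0,5)$, $(5,0,6)$ or $(6,0,6)$. The third lattice represents $50$, and the last two violate \eqref{eq:allow}. The first two give $T_{36}$ and $T_{56}$, with $v$ as first basis vector.
\end{proof}

\begin{lemma}\label{lemma:kernel}
Let $L$ be of Leech type and not strict, with $n\in\{3,4\}$. Then $L$ is the kernel of a surjection $\chi\colon R\to\Z/p\Z$, where $p$ is prime and $R$ is a root lattice.
\end{lemma}
\begin{proof}
Take $c\in L_\Q$ with $q(c)=1$, and let $E\in S$ be a primitive multiple of $F_c$. It is orthogonal to the root $(0;1,-1)$, so $M=(S\cap E^\perp)/\Z E$ contains $n$ independent roots by Proposition \ref{prop:cover}(b). Hence $\det M\le2^n<\det L$ by Hadamard's inequality and Lemma \ref{lemma:det}. Write $(E,S)=k\Z$. If $k=1$, then $S\cong M\oplus U$, which is absurd. So $E/k$ gives an isotropic element of $S^\vee/S=\Ac_L$.

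Let $b$ be an isotropic element of prime order $p$. By Lemma \ref{lemma:test}(2), $R=L+\Z b$ is an even overlattice of one of
$$A_1^3,\ A_2\oplus A_1,\ A_3,\qquad A_1^4,\ A_2\oplus A_1^2,\ A_2^2,\ A_3\oplus A_1,\ A_4,\ D_4.$$
Among these only $A_1^4$ has a proper even overlattice, namely $D_4$. So $R$ is a root lattice.
\end{proof}

\begin{prop}\label{prop:ternary}
A lattice $L$ of Leech type and rank $3$ that is not strict belongs to family \textup{(II)}, \textup{(III)} or \textup{(IV)}.
\end{prop}
\begin{proof}
Take $R,\chi,p$ as in Lemma \ref{lemma:kernel}. Proposition \ref{prop:two} and Lemma \ref{lemma:three} settle $p=2$ and $p=3$, so let $p\ge5$. For $\ell\in\{2,3\}$ we have $R=L+\ell R$. By Lemma \ref{lemma:test}(1), if $v\in R$ has $q(v)=2$, then $\chi$ vanishes on some vector of $v+\ell R$ with $q\le\ell^2$.

Let $R=A_1^3$ and $v=(1,1,0)$. Taking $\ell=2$ shows that, after a change of sign, $\chi$ has the same value $a\ne0$ on the first two simple roots. For $\ell=3$ the candidates are $(1,1,0)$, $(1,-2,0)$, $(-2,1,0)$ and $(-2,-2,0)$. Their images $2a,-a,-a,-4a$ are nonzero, a contradiction.

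Let $R=A_2\oplus A_1$. Then $\Ac_3$ is the discriminant group of $A_2$, so Theorems \ref{teo:lift}(2) and \ref{teo:slice}(3) apply. They give a binary lattice of Leech type, whose determinant is $4p^2/m^2$ by \eqref{eq:det}. There is no such lattice in Proposition \ref{prop:binary}.

Finally let $R=A_3=\{x\in\Z^3:\sum x_i\text{ even}\}$, and write $\chi(x)=\sum a_ix_i$. For $v=(2,0,0)$ and $\ell=2$, the candidates are twice the unit vectors. So we may assume $a_1=0$, and then $a_2,a_3\ne0$ because $L$ has no roots. For $v=(0,2,0)$ and $\ell=3$ the candidates are
$$(0,2,0),\quad(0,-4,0),\quad(\pm3,-1,0),\quad(0,-1,\pm3).$$
Hence $a_2=\pm3a_3$, and by symmetry $a_3=\pm3a_2$. Thus $9\equiv\pm1\pmod p$, so $p=5$, and $\chi=x_2+2x_3$ up to a scalar and a change of sign. This takes the value $1$ on the simple roots $(\pm1,1,0)$ and $(0,-1,1)$, so $L\cong K_5(A_3)$.
\end{proof}

\begin{prop}\label{prop:quaternary}
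A lattice $L$ of Leech type and rank $4$ is one of
$$K_2(A_1^4),\quad K_3(A_2^2),\quad K_3(A_2\oplus A_1^2),\quad K_5(A_4),$$
of determinants $64,81,108,125$.
\end{prop}
\begin{proof}
The lattice $L$ is not strict, so we can take $R,\chi,p$ as in Lemma \ref{lemma:kernel}. Put $d=\det L=p^2\det R$, where $\det R\in\{4,5,8,9,12,16\}$. By Theorems \ref{teo:lift}(1) and \ref{teo:slice}(2), Proposition \ref{prop:strict} and \eqref{eq:det}, every small value $\tau$ satisfies
\begin{equation}\label{eq:four}
d\tau\in\{18m^2,\,25m^2,\,28m^2\}\quad\text{for some integer }m\ge1.
\end{equation}
Proposition \ref{prop:two} settles $p=2$. For $p=3$, by Lemma \ref{lemma:three} we only have to exclude $K_3(A_1^4)$. There the dual vector $\frac16(1,1,1,1)$ gives $\tau=\frac19$ and $d\tau=16$. So let $p\ge5$.

Suppose that $\Ac_p$ has exponent $p^k$ with $k\ge2$. Since $d/p^k\le16$, the number $1/p^k$ is not a small value. By Lemma \ref{lemma:disc}(1), $u/p^k$ is then a small value for every nonresidue $u$ with $0<u<p^2/4$. By \eqref{eq:four}, the $3$-adic valuations of all these $u$ have the same parity. This fails for the pair $2,3$ if $p=5$, for the pair $3,p+3$ if $p\ge7$ and $3$ is a nonresidue, and for the pair $\nu_p,3\nu_p$ if $3$ is a residue (so that $p\ge11$).

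Hence $\Ac_p$ has exponent $p$, and $q$ takes all values $u/p$ by Lemma \ref{lemma:disc}(2). Suppose $R\ne A_4$, so that $p\nmid\det R$. Then \eqref{eq:four} with $\tau=1/p$ forces $p=7$ and $\det R\in\{4,16\}$. So $\Ac_2$ is the discriminant group of $D_4$ or $A_1^4$, and $q$ takes the value $\frac12$ on it. But then $\tau=\frac1{14}\equiv\frac12+\frac47$ is a small value with $d\tau\in\{14,56\}$, against \eqref{eq:four}.

Thus $R=A_4=\{x\in\Z^5:\sum x_i=0\}$. Now $\tau=1/p$ gives $d\tau=5p$, so $p=5$. Write $\chi(x)=\sum a_ix_i$. The $a_i$ are distinct modulo $5$ because $L$ has no roots. After a permutation $a_i=i$, and $L=K_5(A_4)$.
\end{proof}

\section{K3 surfaces of Picard rank $\ge7$}

In this range there are no small values, and a single argument covers all ranks.

\begin{prop}\label{prop:large}
A lattice $L$ of Leech type with $5\le n\le18$ is $K_3(A_2^2\oplus A_1)$, $K_3(A_2^3)$ or $E_8(2)$, of determinant $162$, $243$ or $256$ respectively.
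\end{prop}
\begin{proof}
By Proposition \ref{prop:two} we may assume that $\Ac_2$ has no isotropic element. By Corollary \ref{cor:nosmall}, $L$ has no small values. If $p$ is odd and $\Ac_p$ has exponent $p^k>1$, then $q$ takes one of the values $1/p^k$ and $\nu_p/p^k$. So $p^k\le4\nu_p$, and Lemma \ref{lemma:disc}(3) gives $p^k\in\{3,5,7\}$.

We claim that $q$ takes the value $\frac13$ on $\Ac_3$. Suppose not. The values $\frac15$ and $\frac17$ do not occur either. By Lemma \ref{lemma:disc}, every nontrivial $\Ac_p$ with $p$ odd then has order $p$, and $q$ takes on it the values $u/p$ for all nonresidues $u$. Moreover $|\Ac_2|\le8$, and the value $\frac12$ occurs if $|\Ac_2|\ge4$. Modulo $\Z$, each of the six sums
$$\tfrac12+\tfrac23,\qquad\tfrac12+\tfrac35,\qquad\tfrac12+\tfrac57,\qquad\tfrac23+\tfrac25,\qquad\tfrac23+\tfrac37,\qquad\tfrac35+\tfrac37$$
lies in $(0,\frac14)$. So at most one of the conditions $|\Ac_2|\ge4$, $\Ac_3\ne0$, $\Ac_5\ne0$, $\Ac_7\ne0$ holds. Then $\det L\le14$, which contradicts Lemma \ref{lemma:det} and proves the claim.

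Theorem \ref{teo:lift}(2) now gives $s\in L^\vee$ with $q(s)=\frac13$ and $3s\in L$. It is primitive, as there are no small values. By Theorem \ref{teo:slice}(3) the lattice $L_s$ is of Leech type, and $3\det L_s=2\det L$, so $\det L_s$ is even. Choose $x\in L$ with $(x,s)=1$. Then $2x-3s\in L_s$, and $q(2x-3s)=4q(x)-3$ is odd. So $L_s$ is neither $K_2(A_1^4)$ nor $E_8(2)$. By Proposition \ref{prop:quaternary} and induction on $n$, it is $K_3(A_2\oplus A_1^2)$ or $K_3(A_2^2\oplus A_1)$. Therefore
$$(n,\det L)=(5,162)\quad\text{or}\quad(6,243).$$

By Lemma \ref{lemma:disc}(2), $\Ac_3$ has an isotropic element $b$. The lattice $M=L+\Z b$ has determinant $18$ or $27$. By Lemmas \ref{lemma:test}(2) and \ref{lemma:three}, its roots generate $R=A_2^i\oplus A_1^j$ with $2i+j=n$. Since $\det M$ divides $3^i2^j$, we get $(i,j)=(2,1)$ or $(3,0)$ respectively. In both cases $M=R$ and $L\cong K_3(R)$.
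\end{proof}

\section{The $32$ classes of K3 surfaces of zero entropy}

It remains to show that the balls cover $L_\Q$ for every $L$ in the list. We do this directly for seven lattices and deduce the others from Theorem \ref{teo:slice}. The lattices $K_p(R)$ in the list have no roots, because the positive roots of $R$ have height less than $p$. Nor has $T_{56}$, by its description in the proof of Proposition \ref{prop:strict}.

\begin{lemma}\label{lemma:radius}
The lattices $E_8(2)$, $K_2(A_1^4)$, $K_3(A_2^3)$ and $K_5(A_4)$ are of Leech type.
\end{lemma}
\begin{proof}
Clearly $K_2(A_1^4)=D_4(2)$. The lattice $E_6^\vee$ is the kernel of the sum map $(A_2^\vee)^3\to A_2^\vee/A_2$, and $A_2^\vee(3)\cong A_2$, so $E_6^\vee(3)\cong K_3(A_2^3)$ by Lemma \ref{lemma:three}. The cyclic shifts of $(0,1,-1,-1,1)$ lie in $K_5(A_4)$ and have square $4$ and mutual products $-1$. They span a copy of $A_4^\vee(5)$, which has determinant $125$ and is therefore all of $K_5(A_4)$.

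The squared covering radii of $E_8$, $D_4$, $E_6^\vee$ and $A_4^\vee$ are $1$, $1$, $\frac23$ and $\frac25$ (see \cite[Chapter 4]{CS99}, and \cite{Wo87} for $E_6^\vee$). So each of our four lattices has covering radius $\sqrt2$, and the balls with $y=1$ already cover.
\end{proof}

\begin{lemma}\label{lemma:simplex}
If the positive roots $r_0,\dots,r_k$ have a positive semidefinite Gram matrix, then their balls cover the convex hull of their centers.
\end{lemma}
\begin{proof}
Let $c=\sum\lambda_iz_i/y_i$ be a convex combination of the centers. Then $u=\sum(\lambda_i/y_i)r_i$ has the form $(c;1,x)$, and $(F_c,u)=q(c)-x=q(u)\ge0$. So $(F_c,r_i)\ge0$ for some $i$.
\end{proof}

By diagonal dominance, the hypothesis holds whenever each root has product $-1$ with at most two of the others and is orthogonal to the rest.

\begin{prop}\label{prop:triang}
The lattices $K_5(A_2)$, $K_5(A_3)$ and $T_{56}$ are of Leech type.
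\end{prop}
\begin{proof}
We name roots by their centers and compute products by \eqref{eq:prod}. Every point of $L$ is a center with $y=1$. The midpoint of $P,P'\in L$ is a center with $y=2$ if $q(P-P')$ is odd.

Let $e,f$ be the basis of $K_5(A_2)=[3,3,7]$. The plane is tiled by the translates of the triangle $(0,e,f)$ and of its negative. Put $m=f/2$, $m'=(e+f)/2$ and $g=(e+f)/3$. The last point is a center with $y=3$, since $q(e+f)=13$. The triangle is the union of the five triangles
$$(0,e,g),\quad(0,m,g),\quad(e,m',g),\quad(m,m',g),\quad(m,m',f).$$
The product is $0$ along the edges $mg$ and $m'g$, and $-1$ along the eight other edges. So Lemma \ref{lemma:simplex} applies.

In rank $3$ we choose a basis $v_1,v_2,v_3$ and put $v_4=-v_1-v_2-v_3$. For $T_{56}$, with its given basis $e_i$, we take $e_1$, $e_2-e_1$, $e_3-e_2$. For $K_5(A_3)$, in the coordinates of Proposition \ref{prop:ternary}, we take $(1,1,2)$, $(1,-1,-2)$, $(-1,2,-1)$. The values of $q$ are:
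$$\begin{array}{c|cccc|ccc}
&v_1&v_2&v_3&v_4&v_1+v_2&v_1+v_3&v_1+v_4\\\hline
T_{56}&2&2&3&3&2&5&3\\
K_5(A_3)&3&3&3&3&2&5&5
\end{array}$$
The usual division of a cube into six tetrahedra tiles $L_\R$ by lattice tetrahedra $P_1P_2P_3P_4$, in which the steps of the closed path $P_1P_2P_3P_4P_1$ are the $v_i$ in some order. Up to rotation and reversal there are three orders. We record a tetrahedron by the values of $q$ on the four steps, followed by those on the diagonals $P_1P_3$ and $P_2P_4$. The types are
\begin{align*}
T_{56}&:\quad(2,2,3,3;2,3),\quad(2,3,2,3;5,3),\quad(2,3,3,2;5,2),\\
K_5(A_3)&:\quad(3,3,3,3;5,2),\quad(3,3,3,3;5,5).
\end{align*}
We cut each diagonal with $q=5$ at its midpoint, called $M$ for $P_1P_3$ and $M'$ for $P_2P_4$. By \eqref{eq:prod}, the roots $P_i,P_j$ have product $2-q(P_i-P_j)$, and the roots $P_i,M$ have product $5-q(P_i-P_1)-q(P_i-P_3)$.

In the first type the four roots form a Dynkin diagram $D_4$. In the second and third types, $M$ is orthogonal to the other three vertices of each half, and these have mutual products $0$ or $-1$. In the fourth type each half gives a cycle of length four, such as $P_1,P_2,M,P_4$. In the fifth type $2(M-M')=\pm(v_1+v_2)$, so the roots $M$ and $M'$ are orthogonal, and each quarter gives a chain such as $M',P_1,P_2,M$. Lemma \ref{lemma:simplex} applies in every case.
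\end{proof}

\begin{prop}\label{prop:all}
All lattices in Theorem \ref{teo:main} are of Leech type, and those in family \textup{(I)} are strict.
\end{prop}
\begin{proof}
Let $\alpha$ be a root of $A_1$ and $R\neq0$. Theorem \ref{teo:slice}(1) with $s=\alpha/2$ passes from $K_p(A_1\oplus R)$ to $K_p(R)$. Let $\alpha_1,\alpha_2$ be the simple roots of $A_2$ and $\alpha_3=-\alpha_1-\alpha_2$. The vector $s=(\alpha_1-\alpha_2)/3$ has $q(s)=\frac13$ and $A_2\cap s^\perp=\Z\alpha_3$. So Theorem \ref{teo:slice}(3) passes from $K_3(A_2\oplus R)$ to $K_3(A_1\oplus R)$, and from $K_5(A_2)$ to $K_5(A_1)$. Starting from Lemma \ref{lemma:radius} and Proposition \ref{prop:triang}, we obtain all of (II), (III) and (IV).

The lattice $T_{56}$ is strict by Proposition \ref{prop:ternary}, since no lattice in (II)--(IV) has determinant $56$. Every other member of (I) is a primitive sublattice $L'$ of corank $1$ in a lattice $L$ already treated, with $2\det L'<\det L$, as the following table shows. Here the $\beta_i$ are the copies of the $\alpha_i$ in the second summand $A_2$.
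$$\begin{array}{c|c|l|l}
L&\det L&L'&\text{basis of }L'\\\hline
K_3(A_2^2)&81&T_{36}&(\beta_1-\alpha_1,\ \alpha_2-\beta_2,\ \alpha_3-\beta_2)\\
K_5(A_4)&125&T_{50}&\text{three cyclic shifts of }(0,1,-1,-1,1)\\
T_{50}&50&[2,1,2]&(e_1,-e_2)\\
T_{56}&56&[2,2,2],\ [2,2,3],\ [2,0,3]&(e_1,e_2),\ (e_1,e_3),\ (e_1-e_2,e_3)\\
K_5(A_3)&100&[3,1,3],\ [2,0,5]&(v_1,-v_3),\ (v_1+v_2,v_1+v_3)\\
{[2,0,5]}&40&[2],\ [5]&\text{the two basis vectors}\\
K_5(A_2)&75&[3],\ [7],\ [13]&e,\ f,\ e+f
\end{array}$$
We conclude by Theorem \ref{teo:slice}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
A fiber and a section give a decomposition $\NS(X)=U\oplus L(-1)$, and $L$ has no roots because the fibers are irreducible. Its rank is at most $18$, and it is nonzero because $\Aut(X)$ is infinite. If $X$ has zero entropy, then $L$ is of Leech type by Proposition \ref{prop:entropy}, and it is in the list by Sections 4, 5 and 6. The converse follows from Propositions \ref{prop:all} and \ref{prop:entropy}. The $14+5+9+4=32$ lattices $U\oplus L(-1)$ are distinguished by rank and determinant.
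\end{proof}

\begin{cor}\label{cor:unique}
A K3 surface of zero entropy as in Theorem \ref{teo:main} has a single genus $1$ fibration if and only if $L$ belongs to family \textup{(I)}.
\end{cor}
\begin{proof}
Genus $1$ fibrations correspond to rational isotropic rays in $\Dc$. If $F_c\in\Dc$, then $c$ lies on the boundary of a ball, so $q(yc-z)=1$ and $L$ is not strict. Conversely, if $q(c)=1$, then $F_c$ is orthogonal to a root, and moving it into $\Dc$ gives a second fibration. The strict lattices are exactly those of family (I).
\end{proof}

\begin{oss}\label{oss:compare}
In ranks $1$ and $2$, the comparison with \cite[Theorem 5.12]{Me21} is given by Propositions \ref{prop:one} and \ref{prop:binary}. In higher rank, the lattices $T_{50}$, $T_{56}$, $K_2(A_1^3)=A_3(2)$, $K_2(A_1^4)=D_4(2)$, $K_5(A_4)=A_4^\vee(5)$ and $E_8(2)$ can be read off that list. Its other matrices are the negatives of the Gram matrices of the following bases. In the last six rows, $\alpha_i,\beta_i,\gamma_i$ are the roots of height $1$ modulo $3$ in the successive summands, with no index for a summand $A_1$.
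$$\begin{array}{c|l}
T_{36}&e_2,\ -e_3,\ e_1-e_2\\
K_5(A_3)&-v_1-v_2,\ v_1,\ -v_3\\
K_3(A_2\oplus A_1)&\beta-\alpha_1,\ \alpha_2-\beta,\ \alpha_3-\beta\\
K_3(A_1^3)&\alpha-\beta,\ \beta-\gamma,\ \alpha+\beta+\gamma\\
K_3(A_2\oplus A_1^2)&\alpha_1-\beta,\ \alpha_1-\gamma,\ \alpha_2-\beta,\ \alpha_3-\gamma\\
K_3(A_2^2)&\alpha_1-\beta_1,\ \alpha_1-\beta_2,\ \beta_2-\alpha_2,\ \alpha_3-\beta_2\\
K_3(A_2^2\oplus A_1)&\alpha_1-\beta_1,\ \alpha_2-\beta_1,\ \alpha_3-\beta_1,\ \beta_2-\gamma,\ \gamma-\beta_1\\
K_3(A_2^3)&\alpha_2-\beta_2,\ \beta_2-\alpha_1,\ \gamma_1-\alpha_1,\ \beta_1-\gamma_1,\ \gamma_1-\gamma_2,\ \gamma_3-\gamma_2
\end{array}$$
\end{oss}

\end{document}
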